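\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
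\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ac}{\widehat{c}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ach}{\widehat{\operatorname{ch}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Height and intersection in higher rank and dimension]
{Height and arithmetic intersection for numerically flat bundles
on a family of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

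\begin{abstract}
We extend Kawaguchi's arithmetic Hodge index theorem from line bundles on a
family of semi-stable curves to numerically flat vector bundles of any rank on
a family of any relative dimension. The bound is a canonical height. We show
that it is optimal and determine when it is attained.
\end{abstract}

\maketitle

\section*{Introduction}

Faltings \cite{Fa1} and Hriljac \cite{Hr} related self-intersections on an
arithmetic surface to the N\'eron--Tate height. Kawaguchi \cite{Ka} carried
this over to a finitely generated field $K$ of transcendence degree $d$ over
$\QQ$. Fix a polarization $\ov B=(B,\ov H)$ of $K$: thus $B$ is a normal
projective arithmetic variety with function field $K$, and $\ov H$ is a nef
$C^\infty$-hermitian $\QQ$-line bundle on it. For a semi-stable curve
$f:X\to B$ that is smooth over $\CC$, and a hermitian line bundle $\ov L$ of
relative degree zero, he proved
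\[
\adeg\bigl(\ac_1(\ov L)^2\cdot\ac_1(f^*\ov H)^d\bigr)
\le -2\,\hh^{\ov B}_{\Theta}([L_K])
\]
and described the case of equality.

Yuan and Zhang \cite[Theorem 6.5.1]{YZ3} have since proved the
Faltings--Hriljac formula for every smooth curve over $K$. For line bundles in
higher dimension there are the Hodge index theorems of Moriwaki \cite{Mo3} and
Yuan--Zhang \cite{YZ1,YZ2}. For vector bundles there are the arithmetic
Bogomolov--Gieseker inequalities \cite{Mo1,So,Mo2}, their relative form
\cite{KM}, and the recent adelic forms of Gao \cite{Gao} and Zhang \cite{Zh}.
These theorems in higher rank or dimension give the sign of an intersection
number. In another direction, Gasbarri \cite{Ga} used Arakelov theory to
construct an intrinsic height on the moduli space of semi-stable bundles on a
curve over a number field.

Here we find the optimal bound in every rank and every relative dimension. A
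vector bundle on a projective scheme over a field is \emph{numerically flat} if
its pull-back to every normal projective curve is semi-stable of degree zero.
To such a bundle $E$ over $\ov K$ and a $1$-cycle $Z$ we attach, in \S4, a
canonical height $\hh(E;Z)=\hh^{\ov B}(E;Z)$.

\begin{Main}[proved in \S6]\label{thm:A}
Let $f:X\to B$ be a morphism of projective arithmetic varieties whose generic
fiber is smooth and geometrically connected of dimension $n\ge1$. Let $\ov E$
be a $C^\infty$-hermitian vector bundle on $X$ such that $E_K$ is numerically
flat. Let $\ov L_1,\dots,\ov L_{n-1}$ be $f$-nef $C^\infty$-hermitian line
bundles whose curvature is semipositive along the fibers.
\begin{enumerate}
\item We have
\[
\adeg\Bigl(2\,\ach_2(\ov E)\cdot\prod_{i=1}^{n-1}\ac_1(\ov L_i)
\cdot\ac_1(f^*\ov H)^d\Bigr)
\le -2\,\hh(E_K;L_{1,K}\cdots L_{n-1,K}).
\]
\item Let $Y\to X$ run over all alterations, and let $\ov E{}'$ run over the
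hermitian bundles on $Y$ that extend the pull-back of $E_K$. The supremum of
the left side for $\ov E{}'$, divided by $\deg(Y/X)$, equals the right side.
\item Suppose that the $\ov L_i$ are $f$-ample with curvature positive along
the fibers \textup{(}no condition if $n=1$\textup{)}. Then equality holds in
\textup{(i)} exactly when both of the following hold.
\begin{enumerate}
\item For every prime divisor $\Gamma\subset B$ with
$\adeg(\ac_1(\ov H|_\Gamma)^d)>0$, the bundle $E$ is numerically flat on the
fiber over the generic point of $\Gamma$.
\item The metric is flat on $X_b$ for $c_1(\ov H)^d$-almost every
$b\in B(\CC)$.
\end{enumerate}
\end{enumerate}
\end{Main}

The second theorem identifies the right side. For a smooth projective
geometrically connected curve $C$ of positive genus, let $U_C(r)$ be the moduli
space of semi-stable bundles of rank $r$ and degree zero. A theta
characteristic $\kappa$ defines on it the ample divisor
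$\Theta=\{[E]\mid H^0(E\otimes\kappa)\ne0\}$; see \cite{DN}. Let
$h^{\ov B}_\Theta$ be an associated height in the sense of Moriwaki \cite{Mo5}.

\begin{Main}[proved in \S\S4--6]\label{thm:B}\leavevmode
\begin{enumerate}
\item The number $\hh(E;Z)$ is additive in exact sequences of numerically flat
bundles, is linear in $Z$, and satisfies $\hh(g^*E;Z)=\hh(E;g_*Z)$. It is
non-negative for effective $Z$ and depends only on the algebraic equivalence
class of $Z$.
\item On $U_C(r)(\ov K)$ we have $\hh(E;C)=h^{\ov B}_\Theta([E])+O(1)$. For
$r=1$ it is the canonical height $\hh^{\ov B}_\Theta$ of the Jacobian.
\end{enumerate}
\end{Main}

For $n=r=1$ we have $2\,\ach_2=\ac_1^{\,2}$, and we recover Kawaguchi's theorem
without its assumptions on the fibers and on $\ov H$. We do not claim that the
supremum in Theorem~\ref{thm:A}(ii) is attained, and we do not treat bundles
whose Chern classes are numerically non-zero on $X_K$.

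We write the difference of the two sides as a sum of non-negative local
defects. At infinity the defect is Donaldson's functional \cite{Do}. At a
finite place it is an algebraic analogue, related to the energies of \cite{Zh}.
It vanishes precisely for the strongly semi-stable reductions of degree zero
studied by Deninger and Werner \cite{DW}. In particular a prime $p$ of good
reduction can contribute, and we need the fact that its contribution is
$O(p^{-2}\log p)$.

In \S1 we define the defect on a curve and compute it by symmetric powers. In
\S2 we bound it uniformly. In \S3 we extend it to higher dimension and show
that it can be made arbitrarily small. In \S4 we add the metrics and define the
height, which is compared with the theta height in \S5. The proofs are
completed in \S6.

\section{Lattices on curves}

In \S\S1--3, $R$ denotes an excellent discrete valuation ring whose fraction
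field $K$ has characteristic zero. Its valuation, uniformizer and residue field
are $v$, $\varpi$ and $k$. Euler characteristics and degrees on special fibers
are computed with $R$-lengths. Numerical flatness is preserved by field
extensions. In characteristic zero it is preserved by symmetric powers and
implies that the Chern classes are numerically zero \cite{DPS}.

Let $X$ be an integral projective $K$-scheme and $E$ a numerically flat bundle
of rank $r$ on it. Fix an algebraic closure $\Omega$ of $K(X)$. A \emph{cover}
is an integral flat projective $R$-scheme $\cY$ with a generically finite
surjection $\pi:\cY_K\to X$ and with $K(\cY)\subset\Omega$. A \emph{lattice} is
a vector bundle on a cover that extends $\pi^*E$; we identify it with its
pull-backs to higher covers. A coherent extension of $\pi^*E$ defines a lattice,
by blowing up and dividing by torsion. Any vertical Cartier divisor becomes
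divisible by a given integer on a higher cover.

Suppose that $X$ is a curve. By Lipman's theorem we may then take covers to be
regular. For a coherent sheaf $T$ supported on $\cY_k$, with $1$-cycle $[T]$,
put
\[
\tau(T)=\chi(T)+\tfrac12[T]\cdot\omega_{\cY/R}.
\]
If $T$ is locally free of rank $q$ on an effective vertical divisor $Z$, then
adjunction gives
\begin{equation}\label{eq:tau}
\tau(T)=\deg T-\tfrac q2Z^2.
\end{equation}
Derived pull-back to a higher cover multiplies $\tau$ by the degree, as one
checks on the structure sheaves of components and of closed points. For
lattices $\cE,\cE'$ choose $a\in K^\times$ with $a\cE\subset\cE'$, and set
\[
D(\cE,\cE')=\frac{\tau(\cE'/a\cE)}{\deg\pi},\qquad
\eps(\cE)=\sup_{\cE'}D(\cE,\cE')\in[0,\infty].
\]
The choice of $a$ is irrelevant because $\deg E=0$. We call $\eps(\cE)$ the
\emph{defect}. Since $D$ is a cocycle, $\eps(\cE)=D(\cE,\cE')+\eps(\cE')$.

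For a reducible reduced curve we add the defects of the components. If $X$ is a
curve over a finite extension $K'$ of $K$, its defect over $R$ is
$\sum[k':k]\,\eps_{R'}$, summed over the valuation rings $R'$ of $K'$ above
$R$. Indeed, lattices can be modified over each $R'$ separately.

We shall use four elementary facts.

(a) On a suitable cover a full flag of $\pi^*E$ extends to flags of subbundles
in $\cE$ and $\cE'$. If the graded pieces are $\cL_i$ and $\cL_i'=\cL_i(Z_i)$,
then \eqref{eq:tau} gives
\begin{equation}\label{eq:flag}
D(\cE,\cE')=\frac1{2\deg\pi}\sum_iZ_i\cdot(\cL_i+\cL_i').
\end{equation}
Hence $D$ and $\eps$ are invariant under duality.

(b) The defect is additive in an exact sequence
$0\to\cE_1\to\cE\to\cE_2\to0$ of lattices of numerically flat bundles. Indeed,
$D$ is additive and every lattice of $E$ induces lattices of $E_1$ and $E_2$.
Every pair $(\cE_1',\cE_2')$ arises in this way once $\cE_2'$ is multiplied by
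a power of $\varpi$ that makes the extension class integral.

(c) If $\det\cE$ is trivial, the supremum may be restricted to lattices with
$\det\cE'=\det\cE$. For any lattice has the form $\cE'(Z)$ with such an $\cE'$,
and $D(\cE',\cE'(Z))=rZ^2/(2\deg\pi)\le0$ by Zariski's lemma.

(d) If $T\subset\cE\otimes K/R$ is coherent and $\cE'$ is the reflexive hull of
its inverse image, then $\tau(T)\le(\deg\pi)D(\cE,\cE')$.

\begin{Lemma}\label{lem:don}
Let $\cE\subset\cE'$. After a blow-up there are vertical divisors
$\Lambda_1\ge\dots\ge\Lambda_r\ge\Lambda_{r+1}=0$ such that locally
$\cE=\bigoplus\OO e_i$ and $\cE'=\bigoplus\OO(\Lambda_i)e_i$. The vectors
$e_1,\dots,e_j$ span a subbundle $F_j$ of the restriction of $\cE$ to
$\Delta_j=\Lambda_j-\Lambda_{j+1}$, and
\[
\tau(\cE'/\cE)=\sum_j\deg F_j+\frac12\sum_j\Lambda_j^2\le\sum_j\deg F_j .
\]
\end{Lemma}

\begin{proof}
Make the ideals of minors of $\cE\to\cE'$ invertible. The map then has a Smith
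normal form locally. Put $\cE^{(j)}=\cE'\cap\cE(\Lambda_j)$. The quotient
$\cE^{(j)}/\cE^{(j+1)}$ is the subbundle $F_j(\Lambda_j)$ of
$\cE(\Lambda_j)|_{\Delta_j}$. By \eqref{eq:tau} its $\tau$ is
$\deg F_j+\frac j2(\Lambda_j^2-\Lambda_{j+1}^2)$. Now sum over $j$.
\end{proof}

Note that $\deg F_j=\sum_C\operatorname{mult}_C(\Delta_j)\deg(F_j|_C)$, where
$C$ runs over the components of $\Delta_j$.

\begin{Proposition}\label{prop:zero}
We have $\eps(\cE)=0$ if and only if $\cE$ is numerically flat on the special
fiber.
\end{Proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:don}. Suppose that $\cE$ is not
numerically flat on the special fiber. Its total degree is zero, so it has a
subbundle $F$ of positive degree on a finite cover of some component. Lifting
the extension of residue fields and blowing up, we may assume that
$F\subset\cE|_C$ for a regular component $C$ of $\cY_k$. Choose a higher cover
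$g$ with $g^*C=mZ$, and let $\cE'\subset g^*\cE(Z)$ be the inverse image of
$g^*F(Z)|_Z$. Then
\[
\frac{\tau(\cE'/g^*\cE)}{\deg g}=\frac{\deg F}m+\frac{(\rk F)\,C^2}{2m^2},
\]
which is positive for large $m$.
\end{proof}

Put $\rho=\rk S^mE$ and $c_m=\binom{m+r}{r+1}$, so that $c_m\asymp m^2\rho$.
The next proof combines the invariant theory argument of Ramanan and Ramanathan
\cite{RR} with nearest point projection in a building, which Cornut \cite{Co}
used for tensor product theorems.

\begin{Proposition}\label{prop:proj}
Let $X$ have any dimension, let $\det\cE$ be trivial, and let $\cW$ be a
lattice of $S^mE$. On some cover $\cY$ there is a lattice $\cE'$ with
$\det\cE'=\det\cE$ such that $D(S^m\cE'|_\cC,\cW|_\cC)\le0$ for the closure
$\cC$ of every curve in $\cY_K$. If $X$ is a curve, then
$\eps(S^m\cE)=c_m\eps(\cE)$.
\end{Proposition}

\begin{proof}
Let $O$ be a valuation ring of $\Omega$ with residue field $k_O$, and let $W$
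be a free $O$-lattice in $S^m\Omega^r$. Write $W=\bigoplus Oa_j^{-1}u_j$, where
$(u_j)$ is a basis of $S^mO^r$ and $b_j=a_j/a_{j+1}\in O$. Let
$\Phi_j\subset S^mk_O^r$ be spanned by the reductions of $u_1,\dots,u_j$. A
cocharacter $\nu$ of $\SL_r$ over $k_O$ gives a decreasing weight filtration;
let $w_j(\nu)$ be the total weight that it induces on $\Phi_j$. We say that
$O^r$ is \emph{adapted} to $W$ if
\begin{equation}\label{eq:adapted}
\prod_{j<\rho}b_j^{-w_j(\nu)}\in O\quad\text{for all }\nu .
\end{equation}
On the cocharacters of a maximal torus, $w_j$ is linear on each cone where the
order of the weights of $S^m$ is fixed. So it is enough to test $\nu$ in
finitely many conjugacy classes, and then only finitely many vectors $(w_j)$
occur.

We claim that exactly one lattice $gO^r$ with $g\in\SL_r(\Omega)$ is adapted to
$W$. This is clear for the trivial valuation. It is a first-order statement, so
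by the completeness of the theory of algebraically closed valued fields of given
characteristics \cite{Ro} we may assume that the field is spherically complete
with value group $\RR$. The lattices then form a complete CAT(0) space, whose
distance is the euclidean norm of the relative position \cite{Pa}. The lattices
$S^m(gO^r)$ form a complete convex subset, and $S^m(gO^r)$ determines $gO^r$.
At $S^mO^r$, the derivative of $\frac12\dist(\cdot,W)^2$ in the direction $\nu$
is $-\sum v(b_j)w_j(\nu)$. Thus a lattice is adapted exactly when it gives the
point of this subset nearest to $W$. The claim follows.

Condition \eqref{eq:adapted} is open in $O$. Indeed, for a class of
cocharacters and a vector $(w_j)$, consider the flags such that some $\nu$ in
the class has $w_j(\nu)\ge w_j$ for all $j$. They form a closed subset of the
flag scheme over $\ZZ$. For $O'$ near $O$, the $u_j$ are still a basis, and the
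$b_j$ and those of the finitely many monomials that lie in $O$ still lie in
$O'$. Moreover the flag avoids each of these closed subsets that it avoided at
$O$. This gives \eqref{eq:adapted} for $O'$.

The adapted lattices therefore glue to a vector bundle on the Riemann--Zariski
space of $\Omega/R$. It agrees with $E$ at the valuations containing $K$. By
quasi-compactness it descends to a lattice $\cE'$ on a cover $\cY$.

Now let $\cC$ be given. By composition of valuations, $\cE'|_\cC$ is adapted to
$\cW|_\cC$. Apply Lemma~\ref{lem:don} to $S^m\cE'|_\cC\subset a^{-1}\cW|_\cC$.
Let $C$ be a component of the special fiber, and let $m_j$ be its multiplicity
in $\Delta_j$. By \eqref{eq:adapted} and the Hilbert--Mumford criterion, the
generic flag $(F_j|_C)$ is $\SL_r$-semi-stable for the weights $m_j$. An
invariant that does not vanish on it yields a non-zero section of a positive
power of $\bigotimes(\det F_j|_C)^{-m_j}$. Hence $\sum m_j\deg F_j|_C\le0$,
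which proves the first assertion.

By \eqref{eq:flag}, $D(S^m\cE,S^m\cE')=c_mD(\cE,\cE')$ whenever
$\det\cE'=\det\cE$. With (c), this gives the second assertion.
\end{proof}

\begin{Proposition}\label{prop:tors}
Let $\cC$ be a flat projective $R$-curve with reduced generic fiber, and $\cA$
an ample line bundle on it. Let $\cE$ be a vector bundle on $\cC$ with trivial
determinant and numerically flat generic fiber. Let $\ell_m$ be the length of
the torsion of $H^1(\cC,S^m\cE\otimes\cA^{-1})$.
\begin{enumerate}
\item Suppose that $\cC$ is regular, or semi-stable with smooth generic fiber.
Suppose also that $\cA=\cA_1\otimes\cA_2$, where $\cA_1$ is globally generated,
$H^1(\cA_1)=0$, and $\cA_2^2\otimes\omega_{\cC/R}$ is nef. Then
$\ell_m\le c_m\eps(\cE)$ for all $m$.
\item For any $\cC$, if $\cA$ has sufficiently large degree on each component
of $\cC_K$, then $\ell_m/c_m\to\eps(\cE)$.
\end{enumerate}
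\end{Proposition}

\begin{proof}
For an $R$-flat coherent sheaf $\cG$, let $\ell_m(\cG)$ be the length of
$H^0(S^m\cE\otimes\cG\otimes K/R)$. Then $\ell_m=\ell_m(\cA^{-1})$.

(i) The singularities of a semi-stable model are rational double points, so we
may pass to the minimal resolution. Let $T\otimes\cA^{-1}$ be the subsheaf of
$S^m\cE\otimes\cA^{-1}\otimes K/R$ generated by its global sections. Then $T$
is pure and $H^1(T\otimes\cA_2^{-1})=0$. Multiplying by a general section of
$\cA_1$ (after enlarging $k$), and using (d), we get
\[
\ell_m\le h^0(T\otimes\cA_2^{-1})=\chi(T\otimes\cA_2^{-1})
\le\tau(T)\le\eps(S^m\cE)=c_m\eps(\cE).
\]

(ii) If $\cG_K$ embeds in $\cG'_K$, then
$\ell_m(\cG)\le\ell_m(\cG')+O(m\rho)$. Indeed, after scaling the embedding, the
kernel of $\cG\otimes K/R\to\cG'\otimes K/R$ is a fixed vertical coherent
sheaf. Next let $\pi:\cY\to\cC$ be a disjoint union of regular covers of the
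components. Then $\ell_m(\pi_*\cG)=\ell_m(\cG)+O(\rho)$, since $R^1\pi_*\cG$
has finite length. Taking for $\pi$ a resolution, we deduce from (i) that
$\limsup\ell_m/c_m\le\eps(\cE)$.

Conversely, let $\cE'$ be a lattice on $\cY$ with $\det\cE'=\det\cE$ and
$a\cE\subset\cE'$. We may assume that $\pi$ has the same degree $q$ over every
component. If the line bundle $\cG$ on $\cY$ is negative enough, then
$\pi_*\cG_K$ embeds in $(\cA_K^{-1})^{\oplus q}$. For
$T=a^{-m}S^m\cE'/S^m\cE$ we have
\[
\ell_m(\cG)\ge\chi(T\otimes\cG)=qc_mD(\cE,\cE')+O(m\rho).
\]
Thus $\liminf\ell_m/c_m\ge D(\cE,\cE')$, and we conclude by (c).
\end{proof}

Applying (ii) to $\cE\oplus\cE^\vee$, we see that base change to any excellent
discrete valuation ring dominating $R$ multiplies the defect by the
ramification index.

\section{Uniform estimates}

Here we bound the defect from above. Throughout the section $X$ is a smooth
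geometrically connected curve of genus $g\ge1$. Every cover is dominated by a
regular cover $\cY$ such that $K(\cY)/K(X)$ is Galois and its group $G$ acts on
$\cY$. We use only such covers. The following lemma is a variant of Langton's
theorem \cite{Lt}.

\begin{Lemma}\label{lem:max}
The function $D(\cE,\cdot)$ is bounded above on the lattices defined on
blow-ups of $\cY$. On the lattices defined on $\cY$ itself, it attains its
maximum at a $G$-stable lattice.
\end{Lemma}

\begin{proof}
By Faltings' criterion for semi-stability \cite{Fa2}, there is a non-zero
bundle $\cF$ on $\cY$ such that $\pi^*(E\oplus E^\vee)\otimes\cF_K$ has no
cohomology. Let $l(\cE)$ be the length of
$H^1((\cE\oplus\cE^\vee)\otimes\cF)$; it is unchanged on regular blow-ups. For
$T=(\cE'\oplus\cE'^\vee)/a(\cE\oplus\cE^\vee)$ the cycle $[T]$ is a multiple of
the fiber, and $\cF_K$ has slope $\frac12\deg\omega$. Hence
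\[
l(\cE)-l(\cE')=\chi(T\otimes\cF)=(\rk\cF)\,\tau(T)
=2(\rk\cF)(\deg\pi)D(\cE,\cE').
\]
So $D(\cE,\cdot)$ is bounded above, and its values are discrete. If $\cE_1$ and
$\cE_2$ are maximizers, then
$\tau(\cE_2/(\cE_1\cap\cE_2))=\tau((\cE_1+\cE_2)/\cE_1)\le0$ by (d). Thus
$\cE_1\cap\cE_2$ is a maximizer too. Now intersect the conjugates of a
maximizer.
\end{proof}

Put $\alpha=p\,v(p)/(p-1)^2$ if $k$ has characteristic $p>0$, and $\alpha=0$
otherwise. We use the following theorem of Ax \cite{Ax}. Let $F'/F$ be a finite
Galois extension of complete valued fields over $(K,v)$, and let $x\in F'$.
Then some $y\in F$ satisfies $v(x-y)\ge\min_\sigma v(\sigma x-x)-\alpha$.

\begin{Proposition}\label{prop:good}
Let $\cE$ be a lattice on a smooth model $\cX$ of $X$, semi-stable on $\cX_k$.
Then $\eps(\cE)=0$ if $k$ has characteristic zero, and
$\eps(\cE)\le c(r,g)\,v(p)/p^2$ if $k$ has characteristic $p$.
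\end{Proposition}

\begin{proof}
The first case is Proposition~\ref{prop:zero}. In the second, the slopes of the
Frobenius pull-back of a semi-stable bundle of rank at most $r$ differ by at
most $(r-1)(2g-2)$ \cite{SB}. Put $\gamma=(r-1)(2g-2)/(p-1)$. By iteration,
subbundles of the pull-back of $\cE_k$ under a finite map of degree $q$ have
slope at most $q\gamma$.

By Lemma~\ref{lem:max} it suffices to bound $D(\cE,\cE')$ for $G$-stable
$\cE'\supset\cE$. Apply Lemma~\ref{lem:don}. A component $C$ of $\cY_k$ that is
contracted in $\cX$ has $\deg F_j|_C\le0$. Let $C$ dominate $\cX_k$ with degree
$q_C$ and ramification index $e_C$, and let $m_j$ be its multiplicity in
$\Delta_j$. In a generic basis of $\cE$ on $\cX$, the subbundle $F_j$ is the
graph of a matrix that is invariant modulo $m_jC$ under the decomposition
group. If $m_j>e_C\alpha$, Ax's theorem shows that $F_j|_C$ comes generically
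from $\cX_k$, so its degree is at most zero. In all cases, therefore,
$m_j\deg F_j|_C\le e_Cq_C\,j\alpha\gamma$. Since $\sum e_Cq_C=\deg\pi$, we
obtain $D(\cE,\cE')\le r^2\alpha\gamma$.
\end{proof}

For the remaining places we compare with lattices of Fubini--Study type. Let
$\cX_0$ be a regular semi-stable curve with smooth generic fiber over a ring
$R_0$ as above, with uniformizer $\varpi_0$, and let $\cA$ be very ample on
$\cX_0$. Put $N=\omega\otimes A^2$ on the generic fiber, and fix a nef
extension $\cN$ of $N$ to some model over $R_0$. Let $R$ dominate $R_0$, and
put $\cX=\cX_0\otimes R$ and $X=\cX_K$. The bundle $E\otimes N$ is globally
generated. For a basis $t=(t_i)$ of $H^0(E\otimes N)$, let $\cE_t$ be the
lattice defined by $\sum\cN^{-1}t_i$.

\begin{Proposition}\label{prop:bad}
There is a constant $c$, depending only on $\cX_0,\cA,\cN$ and $r$, such that
for every $R$, $E$ and every lattice $\cE'$, some basis $t$ satisfies
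$D(\cE_t,\cE')\le c\,v(\varpi_0)$.
\end{Proposition}

\begin{proof}
We may assume that $\cE'$ is a $G$-stable maximizer on $\pi:\cY\to\cX$. By (d),
$\tau(T)\le0$ for every coherent subsheaf $T$ of $\cE'\otimes K/R$ or of
$\cE'^\vee\otimes K/R$. This has two consequences for $\cE'$ and for its dual.

First, a local section of $E$ on $\cX$ that lies in $\cE'$ along the
non-contracted components lies in $\cE'$ everywhere. Otherwise it generates
$T=\OO_Z$ with $Z\ne0$ contracted, and $\tau(T)=-Z^2/2>0$. Second, there is no
non-zero map $\pi^*\cA\to\cE'\otimes K/R$. Its image would be $\pi^*\cA|_Z$,
and $\pi^*\cA\cdot Z-Z^2/2>0$ by Zariski's lemma.

By the first fact, $\cJ=\pi_*\cE'^\vee\cap E^\vee$ is reflexive on the normal
Gorenstein surface $\cX$. By the second, $H^0(\cJ_k\otimes\cA^{-1})=0$. Duality
gives $H^1(\cJ^\vee\otimes\omega\otimes\cA)=0$. Hence
$\cJ^\vee\otimes\omega\otimes\cA^2$ is globally generated, by
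Castelnuovo--Mumford regularity. Let $t$ be an $R$-basis of its sections, and
let $\cF$ be the lattice defined by $\cJ^\vee$. Put $a=(p^2\varpi)^r$, where
$p$ is read as $1$ in residue characteristic zero. We claim that
\begin{equation}\label{eq:sandwich}
a\cF\subset\cE'\subset\varpi_0^{-1}\cF .
\end{equation}

At a node $xy=\varpi_0$, the module $\cJ$ is the cokernel of a matrix $P$ with
$PQ=QP=xy-\varpi_0$. Differentiation gives $P_xQ+PQ_x=y$. So multiplication by
$y$, and hence by $\varpi_0$, factors through a free module. Thus locally on
$\cX$ we have $\varpi_0\cdot\mathrm{id}_E=\sum u_i\otimes u_i'$ with
$u_i\in\cJ^\vee$ and $u_i'\in\cJ$. This gives the second inclusion.

For the first, it suffices by the first fact and duality to show that
$a\cE'^\vee\subset\OO_\cY\cJ$ at the generic point of each non-contracted
component. After completion this says that a Galois-stable lattice
$\Lambda\subset F'^r$ satisfies $a\Lambda\subset\OO_{F'}(\Lambda\cap F^r)$,
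where $F$ has uniformizer $\varpi$. In rank one the factor $\varpi$ suffices.
If $(x,y)\in\Lambda$ with $y\in F^{r-1}$, then $(\sigma x-x,0)\in\Lambda$ for
all $\sigma$. Ax's theorem gives $x_0\in F$ with $p^2(x_0,y)\in\Lambda$. The
assertion follows by induction on $r$.

The lattices $\cE_t$ and $\cF$ differ by a fixed vertical divisor over $R_0$.
After scaling $\cE'$, \eqref{eq:sandwich} therefore gives
$\cE_t\subset\cE'\subset\varpi_0^{-c'}\cE_t$ for a constant $c'$. In
Lemma~\ref{lem:don} we then have $\sum\Delta_j\le c'\zero(\varpi_0)$. Since
$\cE_t\otimes\cN$ is globally generated and $\cN$ is nef,
$\deg F_j|_C\le\deg(\cE_t\otimes\cN)|_C$. Hence
$D(\cE_t,\cE')\le c'r(\deg N)\,v(\varpi_0)$.
\end{proof}

\begin{Corollary}
The defect of a lattice on any curve is finite.
\end{Corollary}

\begin{proof}
After a finite cover and a finite extension of $K$, Proposition~\ref{prop:bad}
applies with $R=R_0$. By Lemma~\ref{lem:max}, $D(\cE,\cE_t)$ is bounded above
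independently of $t$.
\end{proof}

\section{Lattices in higher dimension}

Let $\cX$ be an integral flat projective $R$-scheme of relative dimension $n$,
and $\cE$ a vector bundle on it with numerically flat generic fiber. For an
integral closed subscheme $V\subset\cX$ of dimension two, put
\[
\delta_\cE(V)=
\begin{cases}
\eps(\cE|_V)&\text{if $V$ is flat over $R$,}\\
-\ch_2(\cE)\cdot V&\text{if $V\subset\cX_k$.}
\end{cases}
\]
Extend this linearly to cycles. The definitions and
Proposition~\ref{prop:zero} give $\delta_{g^*\cE}(V)=\delta_\cE(g_*V)$ for a
morphism $g$ of such schemes.

\begin{Theorem}\label{thm:rat}
The function $\delta_\cE$ vanishes on cycles rationally equivalent to zero.
\end{Theorem}

\begin{proof}
We must show that $\delta_\cE(\zero u)=0$ for a rational function $u$ on an
integral threefold $\cS\subset\cX$. This is clear if $\cS$ is vertical.
Otherwise we may assume that $u$ is transcendental over $K$, since such
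functions generate $K(\cS)^\times$. Replacing $\cE$ by $\cE\oplus\cE^\vee$
doubles $\delta$, so we may assume that $\det\cE$ is trivial. We may also
replace $\cS$ by an alteration. By \cite[Theorem 2.4]{dJ2} we thus reduce to a
projective semi-stable curve $f:\cS\to\cT$ with smooth generic fiber, where
$\cT$ is a regular flat projective $R$-curve and $u\in K(\cT)$.

Let $\cT_i$ be the components of $\cT_k$, and put $\cS_i=f^{-1}(\cT_i)$. Let
$\eps_i$ be the defect of $\cE$ over the local ring of $\cT$ at $\cT_i$, and
put $Z=\sum\eps_i\cT_i$. It is enough to prove
\begin{equation}\label{eq:pencil}
\delta_\cE(f^*P)=Z\cdot P\quad\text{for every prime divisor $P$ of $\cT$},
\end{equation}
because $Z\cdot\zero u=0$.

Let $\cA$ be a high power of an ample line bundle on $\cS$. We take it so high
that Proposition~\ref{prop:tors}(i) holds over every divisorial valuation of
$K(\cT)$ above $v$, and that (ii) holds for the finitely many curves coming from
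$P$ and the $\cT_i$. The sheaf $\cH=R^1f_*(S^m\cE\otimes\cA^{-1})$ has rank
$O(\rho)$ and commutes with base change. Locally it is the cokernel of a map of
vector bundles that is injective at every point of $\cT_K$. Let $I_m$ be the
ideal of maximal minors. Over any discrete valuation ring mapping to $\cT$ and
dominating $R$, the length $\ell_m$ is the valuation of $I_m$. In particular
the divisorial part $Z_m$ of $I_m$ satisfies $Z_m/c_m\to Z$.

\emph{Vertical divisors.} By Riemann--Roch,
$c_1(\cH)\cdot\cT_i=c_m\delta_\cE(\cS_i)+O(m\rho)$. Let $M$ be ample on
$\cT_i$. For a suitable constant $c$ and all $m\ge1$,
\[
H^1(\cT_i,\cH\otimes M^{cm})
=H^2(\cS_i,S^m\cE\otimes\cA^{-1}\otimes f^*M^{cm})=0 .
\]
To see this, use Serre duality and embed $(S^m\cE)^\vee$ in a sum of copies of
$\cA^{c'm}$. For large $c$, the line bundle
$\omega_{\cS_i}\otimes\cA^{c'm+1}\otimes f^*M^{-cm}$ has negative $\cA$-degree
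on every component of the reduced surface $\cS_i$.

The vanishing passes to the quotient $(\cH/\text{torsion})|_{\cT_i}$, so the
degree $(c_1(\cH)-Z_m)\cdot\cT_i$ of this quotient is at least $-O(m\rho)$. In
the limit, $\delta_\cE(\cS_i)\ge Z\cdot\cT_i$. Summed with the multiplicities
of $\cT_k$, both sides give zero, because $\ch_2(E)\cdot\cS_K=0$. Hence all
these inequalities are equalities.

The same argument applies to the blow-up of $\cT$ at a closed point. There it
shows that the new divisor $Z$ is orthogonal to the exceptional curve. So the
formation of $Z$ commutes with such blow-ups.

\emph{Horizontal divisors.} Let $v'$ be a normalized valuation of $K(P)$ above
$v$, and let $\eps'$ be the defect of the fiber over its valuation ring. We
need $\eps'=v'(Z)$. Since $v'(I_m)\ge v'(Z_m)$, we have $\eps'\ge v'(Z)$.

Blow up the center of $v'$ repeatedly, and let $v_j$ be the exceptional
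valuations. After finitely many steps there are local parameters $x,y$ such
that $P=\{y=0\}$ and the fiber is supported on $\{x=0\}$. From then on $v_j$ is
monomial, with $v_j(x)=1$ and $v_j(y)\to\infty$. For fixed $m$ and large $j$ we
therefore have $v_j(I_m)=v'(I_m)$ and $v_j(Z)=v'(Z)$. The defect over $v_j$ is
$v_j(Z)$, so Proposition~\ref{prop:tors}(i) gives $v'(I_m)\le c_mv'(Z)$. Letting
$m\to\infty$, we get $\eps'\le v'(Z)$.
\end{proof}

\begin{Corollary}\label{cor:pos}
If $\cL_1,\dots,\cL_{n-1}$ are nef, then
$\delta_\cE(\cL_1\cdots\cL_{n-1})\ge0$. If they are ample, equality holds if
and only if $\cE_k$ is numerically flat.
\end{Corollary}

\begin{proof}
By continuity we may assume that the $\cL_i$ are ample. Let $C\subset\cX_k$ be
an integral curve. By prime avoidance there are sections of high powers of the
$\cL_i$ that vanish on $C$ and cut $\cX_k$ down to dimension one. Their
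intersection cycle is effective, has no vertical component, and contains $C$.
Now apply Proposition~\ref{prop:zero} to its components.
\end{proof}

For a torsion-free sheaf $G$ on a projective space over a field, let $Q(G)$ be
the sum of the squares of its Harder--Narasimhan slopes, counted with
multiplicity. In dimension at least two, a general hyperplane $\Pi$ satisfies
\begin{equation}\label{eq:langer}
Q(G|_\Pi)\le2Q(G)-2\deg\ch_2(G).
\end{equation}
For semi-stable $G$ this is Langer's inequality
\cite[Theorems 3.1 and 3.2]{La}, because semi-stable sheaves on projective space
are strongly semi-stable \cite{MR}. The general case follows because $Q$ is
subadditive in exact sequences.

\begin{Theorem}\label{thm:approx}
Let $\cX$ be regular and the $\cL_i$ nef. As $\cE'$ runs over the lattices on
covers $\cY\to\cX$, the infimum of
$\delta_{\cE'}(\cL_1\cdots\cL_{n-1})/\deg(\cY/\cX)$ is zero.
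\end{Theorem}

\begin{proof}
For $n=1$ this is the finiteness of the defect, so let $n\ge2$. By (b) we may
replace $\cE$ by $\cE\oplus\cE^\vee$ and assume that $\det\cE$ is trivial.
Choose a finite morphism $\phi:\cX\to\PP^n_R$ such that $\cL=\phi^*\OO(1)$ has
$\cL-\cL_i$ nef for all $i$. It is flat. By Corollary~\ref{cor:pos} it suffices
to treat $\cL^{n-1}$.

Let $R'$ be the local ring of the Grassmannian of lines of $\PP^n_R$ at the
generic point of its special fiber. Let $\cC$ be the inverse image under $\phi$
of the universal line over $R'$. It is a regular $R'$-curve, flat over $\cX$,
and it avoids every closed subset of codimension at least three. So each
reflexive extension $\cW$ of $S^mE$ to $\cX$ restricts to a lattice on $\cC$.
Put $M(\cW)=\eps(\cW|_\cC)$. By base change and Theorem~\ref{thm:rat}, this is
the value of $\delta$ on $\cL^{n-1}$ for the lattice defined by $\cW$.
Proposition~\ref{prop:proj} then gives a lattice of $E$ whose normalized value
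is at most $M(\cW)/c_m$. It remains to make $M(\cW)/c_m$ small. Below, implied
constants are independent of $m$.

\emph{Step 1: choice of $\cW$.} Let $\dist(\cW,\cW')$ be the euclidean norm of
the relative positions at all the components of $\cX_k$. For $\theta\ge1$ put
\[
\Psi(\theta)=\min_\cW\bigl(M(\cW)+\theta\sqrt\rho\,\dist(\cW,S^m\cE)\bigr).
\]
The minimum exists because both terms are non-negative and take discrete values.
We have $0\le\Psi\le M(S^m\cE)=O(c_m)$. A minimizer $\cW$ for $\theta$ satisfies
$\Psi(\theta)-\Psi(\theta/2)\ge\frac12\theta\sqrt\rho\,\dist(\cW,S^m\cE)$.
Summing over the powers of two, we find $\theta\le\sqrt m$ and a minimizer with
\begin{equation}\label{eq:close}
\theta\sqrt\rho\,\dist(\cW,S^m\cE)=O(c_m/\log m).
\end{equation}

\emph{Step 2: the slopes of $G=\phi_*\cW\otimes k$.} This sheaf is torsion-free.
Its Chern character is $\rho\ch(\phi_*\OO_\cX\otimes k)$, since $E$ is
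numerically flat. Write $\phi_*\OO_\cX$ as a quotient of $\OO(-c)^{\oplus q}$.
Let $F\subset G$ be a step of the Harder--Narasimhan filtration with all slopes
at least $c$, and let $T\subset\cW/\varpi\cW$ be the $\OO_\cX$-module that it
generates. Then $\phi_*T$ contains $F$ and is a quotient of $F(-c)^{\oplus q}$.
Hence $\rk\phi_*T\le q\rk F$ and $\deg\phi_*T\ge\deg F$.

Enlarge $\cW$ by $\varpi^{-1}T$ and take the reflexive hull. This moves $\cW$ by
a distance $O(\sqrt{\rk F})$ and lowers $M$ by at least
$\tau(T|_\cC)=\deg\phi_*T+O(\rk F)$. Minimality gives
$\deg F=O(\theta\sqrt{\rho\rk F})$. So the $i$-th largest slope of $G$ is at
most $O(\theta\sqrt{\rho/i})$.

Dually, let $F$ be a Harder--Narasimhan quotient with all slopes at most $-c$.
Let $T$ be the image of $\cW$ in
$\mathcal{H}om(\phi_*\OO_\cX,F)\subset F(c)^{\oplus q}$. Then
$\deg\phi_*T\le\deg F$, and comparison with $\ker(\cW\to T)$ bounds the smallest
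slopes in the same way. Therefore $Q(G)=O(\theta^2\rho\log m)$. By repeated use
of \eqref{eq:langer}, the splitting type $(a_i)$ of $G$ on the generic line
satisfies
\begin{equation}\label{eq:split}
\sum a_i^2=O(\theta^2\rho\log m).
\end{equation}

\emph{Step 3: comparison on $\cC$.} Given $\eta>0$, fix a lattice $\cE'$ on a
cover of $\cC$ with $\det\cE'=\det\cE$ and $\eps(\cE')<\eta$. We bound
$D(\cW|_\cC,S^m\cE')$ by Lemma~\ref{lem:don}. At a component $C$ of the special
fiber, let $\lambda_C$ be the vector of relative positions, and let
$F^x\subset\cW|_C$ be the subbundle belonging to the entries greater than $x$.
The bound of the lemma is the sum over $C$ of
\begin{equation}\label{eq:contribution}
\int_0^\infty\deg F^x\,dx-\int_{-\infty}^0\deg(\cW|_C/F^x)\,dx .
\end{equation}
Here scaling a lattice does not change the sum, as the total degree is zero.

The components contracted in $\cC$ contribute at most zero, and the others form
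a finite set independent of $m$. The bundle $\cW|_\cC$ is a quotient of
$\phi^*\phi_*\cW$ and a subbundle of $\phi^*\phi_*\cW\otimes\omega_\phi$. Let
$b_1\ge b_2\ge\cdots$ be the numbers $|a_i|+1$. On $C$, a subbundle of rank $j$
thus has degree at most $O(b_1+\dots+b_j)$, and a quotient of rank $j$ has
degree at least $-O(b_1+\dots+b_j)$. By Cauchy--Schwarz,
\eqref{eq:contribution} is at most $O(\|b\|\,\|\lambda_C\|)$. The triangle
inequality gives $\|\lambda_C\|=O(\dist(\cW,S^m\cE)+m\sqrt\rho)$. With
\eqref{eq:close} and \eqref{eq:split} we obtain
\[
D(\cW|_\cC,S^m\cE')
\le O\bigl(c_m/\sqrt{\log m}\bigr)+O\bigl(m^{3/2}\rho\sqrt{\log m}\bigr)
=o(c_m).
\]
Hence $M(\cW)=D(\cW|_\cC,S^m\cE')+c_m\eps(\cE')\le2\eta c_m$ for large $m$.
\end{proof}

\section{Metrics and the canonical height}

We now add the archimedean places. Let $E$ be a vector bundle on a complex
projective manifold $M$, and write $\equiv$ for equality modulo the images of
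$\partial$ and $\ov\partial$. We recall the Bott--Chern formulas in degree two
\cite{Do,GS}. For metrics $h_t=h_0e^{tu}$, let $\mathsf F_t$ be the curvature
multiplied by $\sqrt{-1}/2\pi$. The difference $\ach_2(E,h_0)-\ach_2(E,h_1)$ is
given by the form $\beta(h_1,h_0)=\int_0^1\tr(u\mathsf F_t)\,dt$, and
\begin{equation}\label{eq:convex}
\frac{d}{dt}\tr(u\mathsf F_t)\equiv
\frac{\sqrt{-1}}{2\pi}\tr\bigl((\ov\partial u)^*\wedge\ov\partial u\bigr)\ge0 .
\end{equation}
For a filtration by subbundles with induced metrics $h_i$ on the quotients
$E_i$, the difference $\sum\ach_2(E_i,h_i)-\ach_2(E,h)$ is given by a
semipositive $(1,1)$-form $\eta_h$. It is quadratic in the second fundamental
forms and vanishes only if they do. Moreover
\begin{equation}\label{eq:bcflag}
\beta(h,h')\equiv\sum\beta(h_i,h_i')+\eta_h-\eta_{h'}.
\end{equation}

\begin{Lemma}\label{lem:psi}
Let $E$ be numerically flat. To each metric $h$ one can attach a semipositive
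$(1,1)$-form $\psi_h$ such that $dd^c\psi_h=-\ch_2(E,h)$ and
$\psi_h-\psi_{h'}\equiv\beta(h,h')$. The form $\psi_h$ is arbitrarily small for
suitable $h$, and it vanishes only if $h$ is flat.
\end{Lemma}

\begin{proof}
By \cite[Theorem 1.18]{DPS}, $E$ has a filtration whose quotients carry flat
metrics $h_i^0$. By \eqref{eq:convex}, $\beta(h_i,h_i^0)$ has a semipositive
representative, which vanishes only if $h_i$ is flat. Let $\psi_h$ be the sum of
these representatives and $\eta_h$. To make it small, split the filtration
smoothly and take the sum of the $h_i^0$, rescaled so that the second
fundamental forms tend to zero.
\end{proof}

Let $\omega$ be a curve in $M$, or a product of $\dim M-1$ closed semipositive
$(1,1)$-forms. The lemma gives
\[
\eps(h;\omega):=\frac12\int_M\psi_h\wedge\omega
=\sup_{h'}\frac12\int_M\beta(h,h')\wedge\omega .
\]
This number is thus independent of the choices. It is compatible with pull-back.
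By \eqref{eq:convex} it is convex along the paths $h_t$, and it is zero if $h$
is flat. On a curve we write $\eps(h)$, and $D(h,h')=\frac12\int\beta(h,h')$.

We return to the polarized field $(K,\ov B)$. Put $\mu=c_1(\ov H)^d$, and put
$w_\Gamma=\adeg(\ac_1(\ov H|_\Gamma)^d)\ge0$ for a prime divisor $\Gamma$ of
$B$. A subscript $\Gamma$ refers to the ring $\OO_{B,\Gamma}$. A subscript $b$
refers to the fiber over an embedding $b:K\to\CC$; these embeddings form a
subset of $B(\CC)$ of full measure. Intersection numbers are computed on a
regular alteration \cite[Theorem 8.2]{dJ1} and divided by its degree.

We use the projection formula in the following form. Let $V$ be an integral
cycle of dimension $d+j$ that does not dominate $B$, and let $\xi$ be an
arithmetic characteristic class of degree $j$. Then the degree of
$\xi\cdot\ac_1(f^*\ov H)^d$ on $V$ is $w_\Gamma\deg(\xi|_{V_\Gamma})$ if $V$
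maps onto a prime divisor $\Gamma$, and is zero otherwise.

Let $C$ be an integral projective curve over $K$, and let $\ov E=(E,h)$ be a
hermitian model of a numerically flat bundle $E_K$ on $C$. Set
$\ee(\ov E)=-\adeg(\ach_2(\ov E)\cdot\ac_1(f^*\ov H)^d)$ and
\begin{equation}\label{eq:def}
\hh(E_K;C)=\ee(\ov E)-\sum_\Gamma w_\Gamma\eps_\Gamma(E)
-\int_{B(\CC)}\eps_b(h)\,\mu .
\end{equation}
The integrand is measurable, being a supremum of continuous functions where the
family is smooth. A priori the value may be $-\infty$; Theorem~\ref{thm:weil}
excludes this.

\begin{Proposition}\label{prop:def}
The number \eqref{eq:def} is independent of the model, and is additive in exact
sequences. Pull-back by a finite map of curves multiplies it by the degree.
\end{Proposition}

\begin{proof}
Given two models, pass to a regular alteration on which a full flag extends to
both, with graded pieces $\ov\cL_i$ and $\ov\cL{}_i'$. The identity of the
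generic fiber is a rational section of $\cL_i'\otimes\cL_i^{-1}$ whose divisor
does not dominate $B$. Use it to compute
$(\ov\cL{}_i'-\ov\cL_i)(\ov\cL{}_i'+\ov\cL_i)\cdot\ac_1(f^*\ov H)^d$. With the
projection formula, \eqref{eq:flag} and \eqref{eq:bcflag}, this gives
\[
\ee(\ov E)-\ee(\ov E{}')
=\sum_\Gamma w_\Gamma D_\Gamma(E,E')+\int_{B(\CC)}D_b(h,h')\,\mu .
\]
Hence \eqref{eq:def} is independent of the model. For an exact sequence, choose
a model on which it extends. The finite defects are additive by (b), and the
contributions of $\eta_h$ to the first and last terms cancel. Under pull-back,
each term is multiplied by the degree.
\end{proof}

A finite extension $K'/K$, polarized by the pull-back of $\ov H$, multiplies
\eqref{eq:def} by $[K':K]$. Dividing by this degree and extending linearly, we
define $\hh(E;Z)$ for bundles and $1$-cycles over $\ov K$. We normalize $\ee$
in the same way. A trivial bundle has height zero, so
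$\hh(g^*E;Z)=\hh(E;g_*Z)$ for every morphism $g$.

\section{Comparison with the theta height}

This section proves Theorem~\ref{thm:B}(ii), which we restate.

\begin{Theorem}\label{thm:weil}
Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$
over $K$. Then $\hh(E;C)=h^{\ov B}_\Theta([E])+O(1)$ on $U_C(r)(\ov K)$. For
$r=1$ we have $\hh(E;C)=\hh^{\ov B}_\Theta([E])$.
\end{Theorem}

\begin{proof}
For a line bundle $L$, each term of \eqref{eq:def} is multiplied by $m^2$ when
$L$ is replaced by $L^m$. So the second assertion follows from the first. The
direct sum map pulls $\Theta$ back to the sum of the theta divisors. By
additivity and induction on $r$, it is therefore enough to treat stable bundles.

There are a projective variety $S$ and a family $\cU$ of semi-stable bundles on
$C\times S$ in which every stable bundle of rank $r$ and degree zero occurs. For
$r=1$ take the Jacobian. For $r\ge2$ we may assume $g\ge2$, since there are no
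stable bundles otherwise. Kirwan's partial desingularization \cite{Ki} gives a
proper Deligne--Mumford quotient stack that carries such a family, and Chow's
lemma \cite[Theorem 4.12]{DM} gives $S$.

Enlarge $K$ so that $S$, $\cU$ and $\kappa$ are defined over $K$, and so that
$C$ has a rational point and semi-stable reduction at every discrete valuation.
Fix a hermitian model $\ov\cU$ on a projective model of $C\times S$. For
$s\in S(\ov K)$ it induces a model $\ov\cU_s=(\cU_s,h_s)$. Semi-stability is an
open condition and $S$ is proper. So over a dense open set $B^\circ\subset B$
our model is a projective family of semi-stable bundles on a smooth curve.

By Zariski's lemma there is a very ample $A$ on $C$ that extends to a very ample
bundle on a regular semi-stable model at each of the finitely many prime
divisors outside $B^\circ$. Embed $C$ in $\PP^l$ by $A$. Then
$N=\omega_C\otimes A^2$ is a quotient of $\Omega^1_{\PP^l}(2)$. Extend this
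quotient to a line bundle $\ov\cN$ on a model, with the quotient metric. It is
globally generated and has semipositive curvature. Let $P$ be the variety of
pairs $(s,t)$, where $t$ is a basis of $H^0(C,\cU_s\otimes N)$. Such a pair
presents $\cU_s$ as a quotient of a sum of copies of $\ov\cN{}^{-1}$. We denote
the resulting lattices by $\cE_t$ and the quotient metrics by $h_t$.

\begin{Claim}\label{claim:alg}
We have $\ee(\ov\cU_s)=h^{\ov B}_\Theta([\cU_s])+O(1)$. Moreover there is an
effective Cartier divisor $\Delta$ on $B$, with a metric on $\OO(\Delta)$, such
that
\[
D_{\Gamma'}(\cU_s,\cE_t)\le\ord_{\Gamma'}\Delta,\qquad
D_b(h_s,h_t)\le-\log\|1_\Delta\|(b).
\]
The first inequality holds for $(s,t)\in P(K')$, where $K'/K$ is finite and
$\Gamma'$ is a prime divisor of the normalization of $B$ in $K'$. The second
holds for $(s,t)\in P_b(\CC)$.
\end{Claim}

By noetherian induction it suffices to treat a dense open subset $T$ of each
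integral subvariety of $P$. Shrink $T$ so that it is smooth and $\cU$ has a full
flag on $C\times T$. By blowing up and flattening, choose a normal projective
model $\cT\to B$ of $T$ with a morphism $\cT_K\to S$, and a flat projective curve
$\cZ\to\cT$ extending $C\times T$. We arrange that both $\ov\cU$ and the
hermitian quotient bundle given by $t$ are defined on $\cZ$, and that the flag
extends to both. Call the graded pieces $\ov\cL_i$ and $\ov\cL{}_i'$,
respectively.

The Deligne pairings of these line bundles commute with base change and have
continuous metrics \cite{Mo4}. The fiber integrals of the forms $\eta$ are
bounded on $T(\CC)$, as one sees by bounding $\eta$ by a K\"ahler form on a
resolution of $\cZ(\CC)$. Up to $O(1)$, the number $\ee(\ov\cU_s)$ is therefore
the height of $(s,t)$ for $-\frac12\sum\langle\ov\cL_i,\ov\cL_i\rangle$. On
$\cT_K$ this class is the direct image of $-\ch_2(\cU)$. By Riemann--Roch it is
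the inverse determinant of the cohomology of $\cU\otimes\kappa$, which is the
pull-back of $\Theta$. This proves the first assertion.

The line bundle
$\bigotimes_i\langle\ov\cL_i,\ov\cL_i\rangle\otimes
\langle\ov\cL{}_i',\ov\cL{}_i'\rangle^{-1}$
has a canonical trivialization $\sigma$ over $T$. By \eqref{eq:flag}, its order
at a discrete valuation is $2D(\cE_t,\cU_s)$. By \eqref{eq:bcflag},
$-\log\|\sigma\|=2D_b(h_t,h_s)+O(1)$. At a prime divisor of $\cT_K$ the residue
characteristic is zero and $\cU_s$ has semi-stable reduction. So the order there
is non-negative, by Proposition~\ref{prop:good}. For large $\Delta$, the section
$\sigma\otimes1_\Delta^2$ is thus regular on $\cT$ and has bounded norm.
Rescaling the metric of $\OO(\Delta)$ proves the claim.

\begin{Claim}\label{claim:an}
There is a $\mu$-integrable function $c(b)$ such that, for every flat hermitian
bundle $(E,h)$ of rank $r$ on $C_b$, some basis $t$ of $H^0(E\otimes N)$ has
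$D(h_t,h)\le c(b)$.
\end{Claim}

At $x\in C_b\subset\PP^l$ choose unitary coordinates $Z_i$ such that
$x=(1:0:\dots:0)$ and the tangent line is $Z_2=\dots=Z_l=0$. Put $z_i=Z_i/Z_0$.
Consider the radii at most $1/2$ such that, for every $x$ and all such
coordinates, the part of $C_b$ in the polydisc of that radius is a graph of
slope at most one over the $z_1$-disc. Let $\varsigma(b)$ be their supremum.
This is a semialgebraic function, locally bounded away from zero where the
embedded family is smooth. By the \L ojasiewicz inequality, $\log\varsigma$ has
at most logarithmic singularities along a divisor, so it is integrable.

Take $t$ orthonormal for the $L^2$-norm and the Fubini--Study volume form. The
$h_t$-norm of a vector of $(E\otimes N)_x$ is the least $L^2$-norm of a section
with that value. The mean value inequality, in a parallel frame on the disc,
gives $h_t\ge c^{-1}\varsigma^2h$.

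Conversely, let $e$ be a parallel unit section on the disc, and put
$s_0=\chi(z_1/\varsigma)\,e\,dz_1\,Z_0^2$ for a fixed cut-off function $\chi$.
The curvature of $E\otimes A$ is the Fubini--Study form. H\"ormander's estimate
therefore solves $\ov\partial u=\ov\partial s_0/Z_1$ in
$E\otimes\omega\otimes A$ with $\|u\|_{L^2}\le c/\varsigma$. The section
$s_0-Z_1u$ is holomorphic and has the value $s_0(x)$ at $x$. Hence
$h_t\le c\,\varsigma^{-2}h$.

By \eqref{eq:convex},
$D(h_t,h)\le\frac12\int\tr(\log(h^{-1}h_t)\,\mathsf F(h_t))$. The curvature
$\mathsf F(h_t)$ is the difference of the curvature of $E\otimes N$ and
$c_1(\ov\cN)\,\mathrm{id}$. Both are semipositive, with total trace $r\deg N$.
Thus $D(h_t,h)\le c'|\log\varsigma(b)|$, and the claim follows.

Now let $s\in S(K')$ give a stable bundle. We bound the local terms of
\eqref{eq:def} for $\ov\cU_s$, divided by $[K':K]$, independently of $s$ and
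$K'$. At infinity the bundle has a flat metric $h$, by the theorem of Narasimhan
and Seshadri. The two claims give
\[
\eps_b(h_s)=D(h_s,h_t)+D(h_t,h)\le-\log\|1_\Delta\|(b)+c(b).
\]
Above the finitely many prime divisors outside $B^\circ$, we use
Claim~\ref{claim:alg} and Proposition~\ref{prop:bad} in the same way. Above the
others, Proposition~\ref{prop:good} applies. Since
$\sum_\Gamma w_\Gamma\ord_\Gamma(p)=\deg(H_\QQ^d)\log p$, their total is at most
\[
c(r,g)\deg(H_\QQ^d)\sum_p\frac{\log p}{p^2}<\infty .
\]
So $\hh(\cU_s;C)=\ee(\ov\cU_s)+O(1)$, and Claim~\ref{claim:alg} finishes the
proof.
\end{proof}

\section{The Hodge index theorem}

We first prove an exact formula, from which both theorems follow. Let
$X,\ov E,\ov L_i$ be as in Theorem~\ref{thm:A}. Write
$L_\bullet=L_1\cdots L_{n-1}$ and $\omega=\bigwedge c_1(\ov L_i)$, and put
\[
\ee(\ov E;\ov L_\bullet)=
-\adeg\Bigl(\ach_2(\ov E)\cdot\prod\ac_1(\ov L_i)\cdot\ac_1(f^*\ov H)^d\Bigr).
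\]

\begin{Proposition}\label{prop:formula}
The height $\hh(E_K;Z)$ depends only on the rational equivalence class of $Z$,
and
\begin{equation}\label{eq:formula}
\ee(\ov E;\ov L_\bullet)=\hh(E_K;L_{\bullet,K})
+\sum_\Gamma w_\Gamma\,\delta_{E,\Gamma}(L_\bullet)
+\int_{B(\CC)}\eps_b(h;\omega)\,\mu .
\end{equation}
The same formula holds on every alteration of $X$.
\end{Proposition}

\begin{proof}
All terms are compatible with alterations, so assume that $X$ is regular. Let
$(\cZ,\mathfrak g)$ be any arithmetic cycle of codimension $n-1$, with
$\mathfrak g$ of logarithmic type and $dd^c\mathfrak g+[\cZ]=\omega'$. By
\cite[\S2.3]{BGS}, its pairing with $-\ach_2(\ov E)\cdot\ac_1(f^*\ov H)^d$ is
the degree of this class on $\cZ$, minus
$\frac12\int\ch_2(\ov E)\wedge\mathfrak g\wedge f^*\mu$.

Apply \eqref{eq:def} to the components of $\cZ$ that dominate $B$; all sums
converge by Theorem~\ref{thm:weil}. Apply the projection formula to the other
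components. On $X_b$, Lemma~\ref{lem:psi} gives
\[
\int_{\cZ_b}\psi_h-\int_{X_b}\ch_2(\ov E)\wedge\mathfrak g
=\int_{X_b}\psi_h\wedge\omega' .
\]
The pairing is therefore
\[
\hh(E_K;\cZ_K)+\sum_\Gamma w_\Gamma\,\delta_{E,\Gamma}(\cZ)
+\frac12\int_{B(\CC)}\Bigl(\int_{X_b}\psi_h\wedge\omega'\Bigr)\mu .
\]
Take first $n=2$ and a principal arithmetic divisor. The pairing and $\omega'$
vanish, and so does each $\delta_{E,\Gamma}(\cZ)$ by Theorem~\ref{thm:rat}.
Hence $\hh(E_K;\cZ_K)=0$. Applied to surfaces mapping to a given variety, this
proves invariance under rational equivalence. Taking next a representative of
$\prod\ac_1(\ov L_i)$, we obtain \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The local terms in \eqref{eq:formula} are non-negative by
Corollary~\ref{cor:pos} and Lemma~\ref{lem:psi}. This proves (i). Under the
hypotheses of (iii), the term $\delta_{E,\Gamma}(L_\bullet)$ vanishes exactly
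when the reduction at $\Gamma$ is numerically flat. The term $\eps_b(h;\omega)$
vanishes exactly when $h$ is flat on $X_b$. This proves (iii).

For (ii) we may assume that $X$ is regular. We must make the local terms,
divided by the degree of the alteration, arbitrarily small. Choose a finite set
$\Sigma$ of prime divisors outside which the convergent sum in
\eqref{eq:formula} is small. For $\Gamma\in\Sigma$, Theorem~\ref{thm:approx}
gives a lattice $\cE_\Gamma'$ with small $\delta$. Take an alteration of $X$
that carries all these lattices, and scale them so that
$\cE_\Gamma'\subset E_\Gamma$. The sections of $E$ that lie in $\cE_\Gamma'$
over every $\Gamma\in\Sigma$ form a coherent sheaf. On a further regular
alteration $Y$ its pull-back modulo torsion is a vector bundle $E'$. It induces
$\cE_\Gamma'$ for $\Gamma\in\Sigma$ and the original lattice at every other
prime divisor. So the finite part of \eqref{eq:formula} for $E'$ is small.

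It remains to choose the metric. For a metric $h$ on $E'$ over $Y(\CC)$, put
$\varphi_h(b)=\eps_b(h;\omega)$. These functions are integrable, and their
differences are continuous over the smooth locus. A metric on a smooth fiber
extends to $Y(\CC)$, so $\inf_h\varphi_h(b)=0$ by Lemma~\ref{lem:psi}. By the
Lindel\"of property, countably many metrics suffice for this infimum.

If $h'=he^u$ and $\chi:B(\CC)\to[0,1]$ is smooth, convexity gives
\[
\varphi_{he^{\chi u}}\le(1-\chi)\varphi_h+\chi\varphi_{h'}.
\]
The right side approximates $\min(\varphi_h,\varphi_{h'})$ in $L^1(\mu)$ for
suitable $\chi$. Iterating and using monotone convergence, we find $h$ with
$\int\varphi_h\,\mu$ arbitrarily small. Finally, replace $h$ by the midpoint of
$h$ and its complex conjugate. This makes it invariant under conjugation and, by
convexity, does not increase the integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
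Only non-negativity and invariance under algebraic equivalence remain. We prove
$\hh(E;C)\ge0$ by induction on $r$, for all curves and polarizations. The case
$r=1$ follows from Theorem~\ref{thm:weil}. If $E$ ceases to be stable on some
finite cover of $C_{\ov K}$, we conclude by additivity and induction.

Otherwise, by Theorem~\ref{thm:A}(ii), it suffices to show that
$\ee(\ov E)\ge0$ on each regular alteration $f:Y\to B$. By continuity we may
assume that $\ov H$ is ample. Let $\ov A$ be an ample hermitian line bundle on
$Y$, and put $\ov A_x=f^*\ov H+x\ov A$ for rational $x>0$.

On a connected component of $Y(\CC)$, a proper non-zero saturated subsheaf $F$
of $E$ has degree at most $-1$ on a general fiber. The numbers
$c_1(F)A^i(f^*H)^{d-i}$ are bounded above independently of $F$, because $E$
embeds in a sum of powers of $A$. Also $c_1(E)A_x^d=O(x)$. Hence $E$ is
$A_x$-stable for small $x$. Moriwaki's inequality \cite{Mo2}, valid for bundles
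semi-stable on each complex component, gives
\[
\adeg\Bigl(\bigl(\ac_2(\ov E)-\tfrac{r-1}{2r}\ac_1(\ov E)^2\bigr)
\cdot\ac_1(\ov A_x)^d\Bigr)\ge0 .
\]
Let $x\to0$. Since
$-\ach_2=(\ac_2-\frac{r-1}{2r}\ac_1^{\,2})-\frac1{2r}\ac_1^{\,2}$, the case of
rank one now gives $\ee(\ov E)\ge0$.

Finally, a family of effective $1$-cycles over a smooth projective curve $T$ of
genus $g$ defines, by Proposition~\ref{prop:formula}, a homomorphism
$\operatorname{Pic}(T_{\ov K})\to\RR$. It is non-negative on effective classes.
The class $m(t-t')+gt$ is effective for every $m\in\ZZ$, so the homomorphism
vanishes on $t-t'$.
\end{proof}

The height in the bound yields the following finiteness statement.

\begin{Corollary}
In Theorem~\ref{thm:A}, suppose that $\ov H$ is big and that the $L_{i,K}$ are
ample. Fix $r$ and $c$. Up to isomorphism over $\ov K$, only finitely many
geometrically stable numerically flat bundles of rank $r$ on $X_K$ have a
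hermitian model $\ov E$ on some alteration $Y\to X$ with
$\ee(\ov E;\ov L_\bullet)\le c\deg(Y/X)$.
\end{Corollary}

\begin{proof}
Let $C\subset X_K$ be a smooth complete intersection curve for very ample
multiples of the $L_{i,K}$. Over $\CC$ the bundles in question come from
irreducible unitary representations of the fundamental group. By the Lefschetz
theorem, their restrictions to $C$ are stable and determine them. This settles
the case where $C$ has genus zero. Otherwise, Theorems~\ref{thm:A}
and~\ref{thm:B} show that the corresponding points of $U_C(r)(K)$ have bounded
theta height. They are finite in number by Moriwaki's Northcott theorem
\cite[Theorem 4.3]{Mo5}.
\end{proof}

\end{document}
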